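\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\BL}{\operatorname{BL}}

\title{A short proof of blocking duality for $p$-modulus on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the blocking duality theorem of Albin, Clemens, Fernando and Poggi-Corradini, which relates the $p$-modulus of a family of objects on a network to the $q$-modulus of its Fulkerson blocker. The extreme points that make up the blocker are reached by a single minimization, in which a small sum of square roots is added to a linear cost. The reciprocal formula, the uniqueness of both extremal densities and the relation between them then follow from one derivative and one tangent-line inequality. No duality, separation or representation theorem is used. The argument also covers infinite families and the exponents $p=1$ and $p=\infty$.
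\end{abstract}

\maketitle

\section{Introduction}

The $p$-modulus assigns a size to a family $\Ga$ of objects on a network, such as paths, cuts or spanning trees. Each family has a dual family $\hat\Ga$, its Fulkerson blocker. For instance, the paths joining two vertices are dual to the minimal cuts separating them. Albin, Clemens, Fernando and Poggi-Corradini \cite[Theorem~3.7]{acfpc} proved that
\[
\Mod_{p,\si}(\Ga)^{1/p}\,\Mod_{q,\hat\si}(\hat\Ga)^{1/q}=1
\]
for conjugate exponents $p,q$ and suitably paired weights $\si,\hat\si$, and they expressed each extremal density in terms of the other. Their theorem has since been applied to spanning trees \cite{tpc-trees}, edge covers \cite{oaa} and matroids \cite{tpc-matroids}.

The proof in \cite{acfpc} rests on Fulkerson's theorem on blocking polyhedra \cite{fulkerson}. That theorem is derived there from strong duality for linear programs and from the representation of a closed convex set by its extreme points and directions. Our aim is to prove the full duality theorem without any of these results.

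Section~\ref{sec:prelim} contains the definitions and a comparison with earlier arguments. The proofs are in Section~\ref{sec:duality}:
\begin{itemize}
\item In Section~\ref{sec:pairing}, we show that $\eta^T\rho\ge1$ whenever $\rho$ is admissible for $\Ga$ and $\eta$ is admissible for $\hat\Ga$ (Lemma~\ref{lem:pairing}). Only here does it matter that $\hat\Ga$ contains the extreme points.
\item In Section~\ref{sec:main}, we write down the extremal density for $\hat\Ga$ and check that it has strictly less energy than every competitor. This gives all the assertions of the theorem at once (Theorem~\ref{thm:duality}).
\item In Section~\ref{sec:endpoints}, we obtain the cases $p=1$ and $p=\infty$ from the same lemma, with no limit in $p$ (Theorem~\ref{thm:endpoints}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modulus and the Fulkerson Blocker}

Let $G=(V,E,\si)$ be a finite graph, directed or not and possibly with multiple edges, with weights $\si\in\R^E_{>0}$. An object enters the theory only through the vector that records how much it uses each edge. So a \emph{family of objects} is simply a set $\Ga\subset\R^E_{\ge0}$. Its \emph{admissible densities} form the closed convex set
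\[
\Adm(\Ga):=\left\{\rho\in\R^E_{\ge0}:\ \ga^T\rho\ge1\quad\forall\ga\in\Ga\right\}.
\]

\begin{definition}
For $1\le p\le\infty$, the \emph{$p$-modulus} of $\Ga$ is
\[
\Mod_{p,\si}(\Ga):=\inf_{\rho\in\Adm(\Ga)}\cE_{p,\si}(\rho),
\]
where the \emph{energy} is given by
\[
\cE_{p,\si}(\rho):=\sum_{e\in E}\si(e)\rho(e)^p\quad(p<\infty),
\qquad
\cE_{\infty,\si}(\rho):=\max_{e\in E}\si(e)\rho(e).
\]
An admissible density attaining the infimum is called \emph{extremal}.
\end{definition}

\begin{definition}
The \emph{Fulkerson blocker} $\hat\Ga$ is the set of extreme points of $\Adm(\Ga)$. These are the points of $\Adm(\Ga)$ that do not lie strictly between two distinct points of $\Adm(\Ga)$.
\end{definition}

Our only hypothesis on $\Ga$ will be
\begin{equation}\label{eq:hyp}
\Ga\ne\varnothing\qquad\text{and}\qquad\Adm(\Ga)\ne\varnothing.
\end{equation}
In \cite{acfpc} the family is assumed to be finite and \emph{non-trivial}, meaning that $\Ga\neq\varnothing$ and $0\notin\Ga$. Such a family satisfies \eqref{eq:hyp}, because every large constant density is admissible.

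We need two facts from calculus. First, a continuous function on a nonempty closed subset of $\R^E$ attains its minimum if its sublevel sets are bounded. Second, for $q>1$ the mean value theorem gives the tangent-line inequality
\begin{equation}\label{eq:tangent}
b^q-a^q>q\,a^{q-1}(b-a)\qquad\text{for all }a,b\ge0\text{ with }a\ne b.
\end{equation}

\subsection{Connection to Earlier Arguments}

Nothing in this subsection is used in the proofs. Reciprocity between paths and cuts on a network goes back to Duffin \cite{duffin}. For general families, write
\[
\BL(K):=\left\{\eta\in\R^E_{\ge0}:\ \eta^T\rho\ge1\quad\forall\rho\in K\right\}
\]
for the blocker of a convex set $K\subset\R^E_{\ge0}$. We know of three routes to the duality theorem.
\begin{itemize}
\item \emph{Fulkerson's theorem.} The proof in \cite{acfpc} uses both of the identities
\begin{equation}\label{eq:fulkerson}
\Adm(\hat\Ga)=\BL(\Adm(\Ga)),\qquad \Adm(\Ga)=\BL(\Adm(\hat\Ga)).
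\end{equation}
The first, with H\"older's inequality, bounds the product of the moduli from below. The second, with a variation of the extremal density for $\hat\Ga$, shows that the bound is attained. Uniqueness is a separate convexity argument.
\item \emph{Lagrangian duality.} Strong duality expresses modulus as a minimum over probability measures on $\Ga$, see \cite{apc}, \cite[Theorem~2.8]{acfpc} and, in metric spaces, \cite{ads}. Fulkerson's description of $\Adm(\hat\Ga)$ is then used to recognize this minimum as a modulus of $\hat\Ga$.
\item \emph{Nearest points.} The least norms on $K$ and on $\BL(K)$ are reciprocal. For $p=2$ this is due to Lov\'asz \cite[Lemma~2]{lovasz}, and in general it is a form of minimum norm duality \cite[Chapter~5]{luenberger}. To pass from $\BL(\Adm(\Ga))$ to the family $\hat\Ga$, one still needs a structure theorem, such as \cite[Theorem~18.5]{rockafellar} or the existence of optimal vertices for linear programs \cite[Theorem~2.8]{bt}.
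\end{itemize}

Our proof is closest to the third route, and its ingredients are classical. The first variation of the energy is the usual nearest-point argument. In the theory of modulus it underlies the converse to Beurling's criterion, see Badger \cite{badger}. That concave functions are minimized at extreme points is Bauer's principle \cite{bauer}. Sums of fractional powers are standard concave objectives in sparse optimization \cite{gjy}, and small nonlinear perturbations of linear programs are studied in \cite{mm}. What we add is the observation that one such perturbation replaces all the polyhedral theory behind blocking duality, together with an ordering of the remaining steps in which a single strict inequality gives the dual modulus and both uniqueness statements.

\section{Blocking Duality by Direct Minimization}\label{sec:duality}

\subsection{The pairing inequality}\label{sec:pairing}

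\begin{lemma}\label{lem:pairing}
If $\rho\in\Adm(\Ga)$ and $\eta\in\Adm(\hat\Ga)$, then $\eta^T\rho\ge1$.
\end{lemma}

\begin{proof}
Fix $\ep>0$ and set
\[
f(x):=\eta^Tx+\ep\sum_{e\in E}\sqrt{x(e)},\qquad x\in\R^E_{\ge0}.
\]
This function is continuous and, as $\eta\ge0$, has bounded sublevel sets. So it attains its minimum over $\Adm(\Ga)$ at some point $v$. It is also strictly concave: if $v$ lay strictly between two distinct admissible densities, $f$ would be smaller at one of them. Hence $v\in\hat\Ga$, and
\[
1\le\eta^Tv\le f(v)\le f(\rho)=\eta^T\rho+\ep\sum_{e\in E}\sqrt{\rho(e)}.
\]
Now let $\ep\to0$.
\end{proof}

\subsection{Duality for $1<p<\infty$}\label{sec:main}

\begin{theorem}\label{thm:duality}
Let $G=(V,E,\si)$ be a finite weighted graph, and let $\Ga$ be a family of objects satisfying \eqref{eq:hyp}, with Fulkerson blocker $\hat\Ga$. For $1<p<\infty$, set $q:=p/(p-1)$ and $\hat\si(e):=\si(e)^{-q/p}$. Then
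\begin{equation}\label{eq:duality}
\Mod_{p,\si}(\Ga)^{1/p}\,\Mod_{q,\hat\si}(\hat\Ga)^{1/q}=1.
\end{equation}
Each of these two moduli has exactly one extremal density, $\rho^*$ and $\eta^*$ respectively, and
\begin{equation}\label{eq:eta}
\eta^*(e)=\frac{\si(e)\rho^*(e)^{p-1}}{\Mod_{p,\si}(\Ga)}\qquad\forall e\in E.
\end{equation}
\end{theorem}

\begin{remark}
For finite non-trivial families, this is exactly \cite[Theorem~3.7]{acfpc}.
\end{remark}

\begin{proof}
The energy $\cE_{p,\si}$ is continuous with bounded sublevel sets, so $\Ga$ has an extremal density. Let $\rho^*$ be any such density, and put $M:=\Mod_{p,\si}(\Ga)=\cE_{p,\si}(\rho^*)$. Then $M>0$, because $0\notin\Adm(\Ga)$. \emph{Define} $\eta^*$ by \eqref{eq:eta}. Since $(p-1)(q-1)=1$ and $\hat\si=\si^{1-q}$, we have
\begin{equation}\label{eq:identities}
(\eta^*)^T\rho^*=1
\qquad\text{and}\qquad
\hat\si(e)\eta^*(e)^{q-1}=M^{1-q}\rho^*(e)\quad\forall e\in E.
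\end{equation}

For each $\hat\ga\in\hat\Ga$, the segment from $\rho^*$ to $\hat\ga$ lies in $\Adm(\Ga)$. By minimality of $\rho^*$,
\[
0\le\frac{d}{dt}\bigg|_{t=0^+}\cE_{p,\si}\bigl(\rho^*+t(\hat\ga-\rho^*)\bigr)
=pM\left(\hat\ga^T\eta^*-1\right).
\]
(Zero entries of $\rho^*$ are harmless, as $s\mapsto s^p$ is $C^1$ on $[0,\infty)$.) Thus $\eta^*\in\Adm(\hat\Ga)$.

If $\eta\in\Adm(\hat\Ga)$ and $\eta\ne\eta^*$, then \eqref{eq:tangent}, \eqref{eq:identities} and Lemma~\ref{lem:pairing} give, in this order,
\begin{align*}
\cE_{q,\hat\si}(\eta)-\cE_{q,\hat\si}(\eta^*)
&>q\sum_{e\in E}\hat\si(e)\eta^*(e)^{q-1}\bigl(\eta(e)-\eta^*(e)\bigr)\\
&=qM^{1-q}\left(\eta^T\rho^*-1\right)\ \ge\ 0.
\end{align*}
So $\eta^*$ is the unique extremal density for $\hat\Ga$. The second identity in \eqref{eq:identities} recovers $\rho^*$ from $\eta^*$, so $\rho^*$ is unique too. Finally, multiplying that identity by $\eta^*(e)$ and summing over $E$ gives $\Mod_{q,\hat\si}(\hat\Ga)=M^{1-q}=M^{-q/p}$, which is \eqref{eq:duality}.
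\end{proof}

\subsection{Duality for $p=1$ and $p=\infty$}\label{sec:endpoints}

By definition, $\ga^T\hat\ga\ge1$ for all $\ga\in\Ga$ and $\hat\ga\in\hat\Ga$. This condition is symmetric, so
\begin{equation}\label{eq:inclusions}
\hat\Ga\subset\Adm(\Ga)\qquad\text{and}\qquad\Ga\subset\Adm(\hat\Ga).
\end{equation}

\begin{theorem}\label{thm:endpoints}
Let $G$ and $\Ga$ be as in Theorem~\ref{thm:duality}, and write $\si^{-1}(e):=1/\si(e)$. Then
\[
\Mod_{1,\si}(\Ga)\,\Mod_{\infty,\si^{-1}}(\hat\Ga)=1
\qquad\text{and}\qquad
\Mod_{1,\si}(\hat\Ga)\,\Mod_{\infty,\si^{-1}}(\Ga)=1.
\]
\end{theorem}

\begin{remark}
For finite non-trivial families, the first formula is \cite[Theorem~3.10]{acfpc}, where it is obtained by letting $p\to1$ in \eqref{eq:duality}.
\end{remark}

\begin{proof}
By \eqref{eq:hyp} and \eqref{eq:inclusions}, both admissible sets are nonempty, so all four moduli are finite. For $\rho\in\Adm(\Ga)$ and $\eta\in\Adm(\hat\Ga)$, Lemma~\ref{lem:pairing} gives
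\[
1\le\eta^T\rho\le\cE_{1,\si}(\rho)\,\cE_{\infty,\si^{-1}}(\eta).
\]
Hence the first product is at least $1$, and in particular $M:=\Mod_{1,\si}(\Ga)>0$. By \eqref{eq:inclusions}, $\si^T\hat\ga\ge M$ for every $\hat\ga\in\hat\Ga$. So $\si/M$ is admissible for $\hat\Ga$. Since $\cE_{\infty,\si^{-1}}(\si/M)=1/M$, the first formula follows.

The conclusion of Lemma~\ref{lem:pairing} and the inclusions \eqref{eq:inclusions} are symmetric in $\Ga$ and $\hat\Ga$. Exchanging the two families therefore proves the second formula.
\end{proof}

\end{document}
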